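# Slow quantum annealing of pure and random Ising chains at arbitrary coupling to a bosonic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the outcome of slow quantum annealing of pure and random transverse Ising chains whose longitudinal spins are coupled to Ohmic baths. The results are proved for the full Hamiltonian dynamics, at every nonzero coupling and uniformly in the number of spins. At positive temperature, the kink density after a linear anneal of duration $\tau$ is $n_{\rm eq}+\mathcal A\tau^{-1/3}+O(\tau^{-2/3}\log\tau)$. We give an exact formula for $\mathcal A$ and show that, in the pure chain, it is smallest at an intermediate coupling. At zero temperature, the residual energy per spin vanishes as $\tau\to\infty$, however strong the coupling is.

## 1. Introduction

Quantum annealing [1] searches for the ground state of an Ising Hamiltonian by slowly removing a transverse field. The slower the process is, the more time the environment has to act. The slow limit is therefore a problem about an open many-body system, and perturbation theory in the system-bath coupling does not control it.

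The standard environment is the Ohmic boson bath, whose effect on one spin was analyzed by Leggett et al. [2]. Amin [3] proposed that a slow annealer follows thermal equilibrium until its dynamics freezes. Suzuki, Oshiyama, and Shibata [4] simulated chains of 64 spins without the Born-Markov approximation and found that the baths increase the final kink density. They left two questions open. Does the chain equilibrate with the bath in a very long anneal at $T>0$? Does the kink density vanish as $\tau\to\infty$ at $T=0$?

The same group later simulated the infinite pure chain. At $T=0$ they observed approximate power laws for $\tau\le200$ [5], which have been compared with experiments [6]. At $T>0$ they predicted an excess energy proportional to $(g^2\tau)^{-1/3}$, where $g$ is the coupling, and confirmed the exponent numerically [7]. This is the closest earlier result. Its derivation assumes quasistatic evolution, sudden freezing, and weak-coupling rates, and leaves the prefactor undetermined. The simulations in Ref. [7] also show an optimal coupling, which that derivation does not explain.

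The mathematical results known to us concern other settings. Accardi and Kozyrev [8] obtained Glauber dynamics in the weak-coupling limit. Könenberg, Merkli, and Song [9] proved return to equilibrium at arbitrary coupling for one undriven spin with small tunneling at $T>0$. Recent many-body guarantees for thermalization and cooling use engineered baths [10].

In the present paper, we answer both questions of Ref. [4] affirmatively, for every $g>0$ and uniformly in the chain length and the disorder. We also prove the exponent predicted in Ref. [7], find the amplitude at all couplings, and prove that an optimal coupling exists.

Section 2 defines the model and Sec. 3 states the results. The proofs are given in Sec. 4, with auxiliary estimates in two appendices. Section 5 discusses what remains open.

## 2. Model

We set $\hbar=k_{\rm B}=1$ and consider $H(t)=H_{\rm S}(t)+H_{\rm B}+H_{\rm int}$ for $0\le t\le\tau$. The spin Hamiltonian is

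$$
H_{\rm S}(t)=sH_{\rm I}+h(t)V,\qquad H_{\rm I}=-\sum_{j=1}^{N-1}J_j\sigma_j^z\sigma_{j+1}^z,\qquad V=-\sum_{j=1}^N\sigma_j^x ,
$$

where $N\ge2$ and the couplings $J_j\in[0,J_{\max}]$ are arbitrary. The schedule is

$$
s=t/\tau,\qquad y=1-s,\qquad h(t)=y^\alpha,\qquad \alpha>\tfrac12 .
$$

Reference [4] has $\alpha=1$. Each spin has its own bath:

$$
H_{\rm B}=\sum_j\int_0^\infty\omega\,a_j^\dagger(\omega)a_j(\omega)\,d\omega,\qquad
H_{\rm int}=\sum_j\sigma_j^z\int_0^\infty\lambda(\omega)\,[a_j(\omega)+a_j^\dagger(\omega)]\,d\omega .
$$

The spectral density is Ohmic, $\mathcal J(\omega)=\lambda(\omega)^2=g^2\omega e^{-\omega/\omega_c}$ with $g>0$. The initial state is the product of an arbitrary spin state and the equilibrium state of the baths at temperature $T=1/\beta$. We write $\langle A\rangle_t$ for expectation values at time $t$.

The baths enter through the functions

$$
K(t)=\int_0^\infty\mathcal J(\omega)\Big[\coth\frac{\beta\omega}{2}\cos\omega t-i\sin\omega t\Big]d\omega,
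$$

$$
Q(t)=4\int_0^\infty\frac{\mathcal J(\omega)}{\omega^2}\Big[\coth\frac{\beta\omega}{2}(1-\cos\omega t)+i\sin\omega t\Big]d\omega .
$$

Subscripts R and I on $K$ and $Q$ denote real and imaginary parts. Unless stated otherwise, positive constants $C,c$ depend only on $g,\omega_c,T,\alpha,J_{\max}$. They never depend on $N$, $\tau$, the individual $J_j$, or the initial spin state. Appendix A shows that

$$
|K(t)|\le\frac{C}{(1+|t|)^2}\quad(T\ge0),\qquad Q_{\rm R}(t)\ge c|t|-C\quad(T>0).\tag{1}
$$

## 3. Results

The kink density and the residual energy per spin are

$$
n(\tau)=\frac1{N-1}\sum_{j=1}^{N-1}\Big\langle\frac{1-\sigma_j^z\sigma_{j+1}^z}{2}\Big\rangle_\tau,\qquad
e(\tau)=\frac{\langle H_{\rm I}\rangle_\tau-\min H_{\rm I}}{N}.
$$

We identify an operator diagonal in the $\sigma^z$ basis with a function $F(\sigma)$. Its locality is measured by

$$
[F]_k=\inf\sum_I|I|^k\|F_I\| ,
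$$

where the infimum runs over decompositions $F=\text{const}+\sum_IF_I$ with $F_I$ supported on an interval $I$. For the observables defining $n$ and $e$, each $[F]_k$ is bounded independently of $N$.

Let $\sigma^j$ be $\sigma$ with spin $j$ flipped. Put $\nabla_jF(\sigma)=F(\sigma^j)-F(\sigma)$ and $E_j=\nabla_jH_{\rm I}$. For $T>0$, define

$$
W(E)=\int_{-\infty}^\infty e^{-iEt-Q(t)}dt,\qquad L_sF=\sum_jW(sE_j)\nabla_jF,\qquad L=L_1 .
$$

The quantity $h^2W$ is the familiar rate of incoherent tunneling [2, 11], and contains all orders in $g$. The function $W$ is smooth and strictly positive, and obeys $W(E)=e^{-\beta E}W(-E)$ (Appendix A). Hence $L_s$ is a Glauber generator, reversible for the Gibbs measure $\mu_s\propto e^{-\beta sH_{\rm I}}$. We write $\mu=\mu_1$ and

$$
b=\frac1{2\alpha+1},\qquad c_\alpha=b^{-b}\,\Gamma(1+b).
$$

**Theorem 1.** *Let $T>0$ and $g>0$. For every diagonal $F$ and every $\tau\ge2$,*

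$$
\big|\langle F\rangle_\tau-\mu(F)-\mathcal A(F)\,\tau^{-b}\big|\le C\,[F]_7\,\big(\tau^{-2b}+\tau^{-2\alpha b}\log\tau\big),
$$

*where*

$$
\mathcal A(F)=\beta c_\alpha\,{\rm Cov}_\mu\Big(H_{\rm I},\,(-L)^{-b}\big(F-\mu(F)\big)\Big).\tag{2}
$$

**Theorem 2.** *Let $T=0$ and $g>0$. Then $e(\tau)\to0$ as $\tau\to\infty$, uniformly in $N$, in the couplings $J_j\in[0,J_{\max}]$, and in the initial spin state.*

By uniformity, both theorems apply when $N\to\infty$ is taken before $\tau\to\infty$.

### 3.1 Pure Ising chain

Let $J_j=1$ and $\alpha=1$. At $T>0$, Theorem 1 gives

$$
n(\tau)=n_{\rm eq}+\mathcal A\,\tau^{-1/3}+O(\tau^{-2/3}\log\tau),\qquad n_{\rm eq}=\frac1{1+e^{2\beta}} .
$$

The limit is independent of $g$, as the data of Ref. [4] suggested.

**Corollary 3.** *The amplitude satisfies*

$$
\mathcal A\ge2\beta c_1\,n_{\rm eq}(1-n_{\rm eq})\,\bar\gamma^{-1/3},\qquad
\bar\gamma=\frac{4(N-2)e^{2\beta}W(4)+2(1+e^{2\beta})W(2)}{N-1}.\tag{3}
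$$

*Put $B=4\int_0^\infty\omega^{-1}e^{-\omega/\omega_c}\tanh(\beta\omega/4)\,d\omega$. With $c>0$ independent of $g$ and $N$,*

$$
\mathcal A\ge c\,g^{-2/3}\quad(g\le1),\qquad \mathcal A\ge c\,e^{Bg^2/3}\quad(g\ge1).
$$

*As a function of $g$, $\mathcal A$ attains its minimum in a compact subinterval of $(0,\infty)$ that does not depend on $N$.*

Since $\mathcal A>0$, the kink density always approaches $n_{\rm eq}$ from above. If it dips below $n_{\rm eq}$ at intermediate $\tau$, it must later overshoot and come down again. A second decrease was seen for $g=0.2$ in Ref. [4]. The last statement of the corollary accounts for the optimal coupling observed in Ref. [7].

At $T=0$, we have $n\le e$, so the kink density vanishes in the slow limit at every coupling.

### 3.2 Disordered Ising chain

Let the $J_j$ be independent and uniform on $[0,2]$, as in Ref. [4], and let $\alpha=1$. The theorems hold for every sample. At $T>0$, the disorder average is

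$$
\mathbb E\,n(\tau)=\frac T4\log\frac{2}{1+e^{-4/T}}+O(\tau^{-1/3}).
$$

At $T=0$, separating the bonds with $J_j<\epsilon$ gives $\mathbb E\,n\le\epsilon/2+\mathbb E\,e/\epsilon$. Thus $\mathbb E\,n(\tau)\to0$ uniformly in $N$.

For any fixed chain with positive couplings, the probability of missing the ground states is at most $Ne(\tau)/(2\min_jJ_j)$. At $T=0$ the success probability therefore tends to one, even at strong coupling.

## 4. Method

### 4.1 Path sum with sources

Expanding in $V$ writes the reduced density matrix as a sum over pairs of piecewise constant paths, $\sigma(t)$ for the ket and $\sigma'(t)$ for the bra. Put $\xi=(\sigma-\sigma')/2$ and $\eta=(\sigma+\sigma')/2$. The baths multiply the amplitude of each pair by the exact Feynman-Vernon factor [2, 12]

$$
\exp\Big\{-4\sum_j\int_0^tdv\int_0^vdw\;\xi_j(v)\big[K_{\rm R}(v-w)\xi_j(w)+iK_{\rm I}(v-w)\eta_j(w)\big]\Big\}.\tag{4}
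$$

Its modulus is at most one, so the series converges absolutely for each $N$.

A *source* $p$ is a family of integrable complex functions $p_j^\xi,p_j^\eta$. Let $\langle A\rangle_{t,p}$ be the path sum for $\langle A\rangle_t$ with the extra weight $\exp[-\sum_j\int_0^t(p_j^\xi\xi_j+p_j^\eta\eta_j)]$. Then

$$
|\langle A\rangle_{t,p}|\le\|A\|\,e^{\|p\|_t},\qquad \|p\|_t=\sum_j\int_0^t\big(|p_j^\xi|+|p_j^\eta|\big).\tag{5}
$$

Indeed, before the baths are traced out, the source inserts on the two branches the ordered exponentials of $-\frac12\sum_j(p_j^\eta\pm p_j^\xi)Z_j$, where $Z_j(w)$ is $\sigma_j^z$ in the Heisenberg picture. The product of their norms is at most $e^{\|p\|_t}$.

A spin operator $A$ has *charge* $q\in\{0,\pm1\}^N$ if $\langle\sigma'|A|\sigma\rangle$ vanishes unless $\xi=q$. Let $|q|$ be the number of nonzero entries. The norm of such an operator is the largest modulus of its matrix elements.

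Take $A$ of charge $q$, and suppose that $h$ is switched off during $(u,t]$. Put $\ell=t-u$. The paths are then constant on this interval, with $\xi_j\eta_j=0$. By Eq. (4), $\langle A\rangle_{t,p}$ becomes $\langle A_u\rangle_{u,p_u}$, where

$$
\langle\sigma'|A_u|\sigma\rangle=\langle\sigma'|A|\sigma\rangle\,\exp\Big\{-|q|Q_{\rm R}(\ell)+i[H_{\rm I}(\sigma')-H_{\rm I}(\sigma)]\int_u^ts\,dv-\sum_j\int_u^t(p_j^\xi q_j+p_j^\eta\eta_j)\Big\},
$$

$$
p_{u,j}^\xi(w)=p_j^\xi(w)+4q_j\int_u^tK_{\rm R}(v-w)\,dv,\qquad
p_{u,j}^\eta(w)=p_j^\eta(w)+4iq_j\int_u^tK_{\rm I}(v-w)\,dv.\tag{6}
$$

Increasing $u$ by $du$ admits one further flip on either branch. This gives the exact identity

$$
\langle A\rangle_{t,p}=\langle A_0\rangle_0+\int_0^th(u)\,\big\langle i[V,A_u]\big\rangle_{u,p_u}\,du .\tag{7}
$$

By Eq. (1), the added source obeys

$$
\|p_u-p\|_v\le C|q|\log\Big(1+\frac{\ell}{1+u-v}\Big)\qquad(v\le u).\tag{8}
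$$

Since $4\int_{-\infty}^udw\int_u^tdv\,K_{\rm I}(v-w)=-Q_{\rm I}(\ell)$, it also obeys

$$
\int_0^u(p_{u,j}^\eta-p_j^\eta)\,dw=-iq_jQ_{\rm I}(\ell)+O\Big(\frac{\ell}{1+u}\Big).\tag{9}
$$

### 4.2 Kinetic equation

In this subsection and the next, $T>0$ and $\tau\ge2$. Put

$$
\theta=\tau^{-b},\qquad \bar h(t)=(y+\theta)^\alpha ,
$$

so that $\tau\theta^{2\alpha+1}=1$. For $0\le u\le t\le\tau$,

$$
h(u)\le\bar h(u)\le\bar h(t)(1+t-u)^\alpha,\qquad \frac1{1+u}\le C\bar h(u)^2 .\tag{10}
$$

The first bound uses $1/\tau\le\theta$. The second follows by treating $u\le\tau/2$ and $u>\tau/2$ separately. Taking $u=0$ in the first also gives $e^{-ct}\le C\bar h(t)^4$.

**Lemma 4.** *Let $k\in\{0,1,2\}$. Suppose that $A$ has charge $q$ with $k\le|q|\le4-k$, and that $A$ and $p$ are supported on a set of $m$ sites. Then*

$$
|\langle A\rangle_{t,p}|\le C\,(m\bar h(t))^k\,\|A\|\,e^{\|p\|_t}.
$$

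*Proof.* The case $k=0$ is Eq. (5). For $k\ge1$ we have $q\neq0$, and Eqs. (1), (6), and (8) give

$$
\|A_u\|e^{\|p_u\|_u}\le\|A\|e^{\|p\|_t}\,e^{-|q|Q_{\rm R}(\ell)}(1+\ell)^{C}\le Ce^{-c\ell}\|A\|e^{\|p\|_t}.\tag{11}
$$

The operator $A_u$ is supported on at most $m+8$ sites. Thus $i[V,A_u]$ is a sum of $O(m)$ operators of definite charge $q'$, each with $|q'|=|q|\pm1$ and norm at most $2\|A_u\|$. Apply the case $k-1$ to these terms in Eq. (7), and integrate using Eqs. (10) and (11). The boundary term is covered by Eq. (11) with $u=0$. ∎

The next lemma shows that a decaying source acts almost as if the spin had never flipped.

**Lemma 5.** *Let $G$ be diagonal and supported on $m$ sites including $j$. Let $p$ be a source at site $j$ with $\|p\|_v\le\kappa/(1+u-v)$ for $v\le u$. Put $G_0=G\exp(-\sigma_j\int_0^up^\eta)$. Then*

$$
|\langle G\rangle_{u,p}-\langle G_0\rangle_u|\le Cm^2\kappa\,\|G\|\,e^{3\|p\|_u}\,\bar h(u)^2\log\tau .
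$$

*Proof.* For $z\in\mathbb C$ and $v\le u$, define

$$
G_{z,v}=G_0\exp\Big(z\sigma_j\int_0^vp^\eta\Big),\qquad M_z(v)=\langle G_{z,v}\rangle_{v,zp}.
$$

We must bound $M_1(u)-M_0(u)$. Equation (7) with $q=0$ gives $\partial_vM_z=h(v)\langle i[V,G_{z,v}]\rangle_{v,zp}$. Write $\epsilon=\|p\|_v$. By Eq. (5) and Lemma 4 with $k=1$,

$$
|M_z(v)|\le\|G_0\|e^{2|z|\epsilon},\qquad |\partial_vM_z(v)|\le Cm^2\bar h(v)^2\|G_0\|e^{2|z|\epsilon}.
$$

Both functions are entire in $z$. If an entire function obeys $|f(z)|\le e^{2|z|\epsilon}$, Cauchy's estimate on circles of radius $1/(2\epsilon)$ gives $|f(1)-f(0)|\le2\epsilon\,e^{1+2\epsilon}$. Therefore, for any $v_0\le u$,

$$
|M_1(u)-M_0(u)|\le C\|G\|e^{3\|p\|_u}\Big(\|p\|_{v_0}+m^2\int_{v_0}^u\bar h(v)^2\|p\|_v\,dv\Big).
$$

Choose $v_0=\max(0,u-\tau\theta)$. Then $\|p\|_{v_0}\le\kappa/(\tau\theta)\le\kappa\bar h(u)^2$. On $[v_0,u]$ we have $\bar h(v)\le2^\alpha\bar h(u)$, and $\int_{v_0}^u\|p\|_v\,dv\le\kappa\log(1+\tau)$. ∎

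**Proposition 6.** *For every diagonal $F$ and every $t\in[0,\tau]$,*

$$
\frac d{dt}\langle F\rangle_t=h(t)^2\langle L_sF\rangle_t+R_t(F),\qquad |R_t(F)|\le C[F]_4\,\bar h(t)^4\log\tau .
$$

*Proof.* By linearity, assume that $F$ is supported on $m$ sites and $\|F\|=1$. Let $\Pi_j^\varepsilon$ project on $\sigma_j=\varepsilon$. Then

$$
\frac d{dt}\langle F\rangle_t=h(t)\sum_j\sum_{\varepsilon=\pm1}\langle A^{j\varepsilon}\rangle_t,\qquad A^{j\varepsilon}=i\sigma_j^x\Pi_j^\varepsilon\nabla_jF .
$$

At most $m$ values of $j$ contribute, and $A^{j\varepsilon}$ has charge $\varepsilon$ at site $j$. Apply Eq. (7) with $p=0$. With $S=\int_u^ts\,dv=s\ell-\ell^2/(2\tau)$, we have

$$
A_u^{j\varepsilon}=A^{j\varepsilon}e^{iE_jS-Q_{\rm R}(\ell)}.
$$

The boundary terms are $O(me^{-ct})=O(m\bar h(t)^4)$.

In $i[V,A_u^{j\varepsilon}]$, flips at sites other than $j$ give $O(m)$ terms with $|q|=2$. By Lemma 4 and Eqs. (10) and (11), their total contribution is $O(m^4\bar h(t)^4)$. The flip at $j$ gives the diagonal operator

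$$
-i[\sigma_j^x,A_u^{j\varepsilon}]=e^{-Q_{\rm R}(\ell)}e^{i\varepsilon\sigma_jE_jS}\,\nabla_jF .
$$

By Eq. (8), Lemma 5 applies to it with $\kappa=C\ell$ and $e^{3\|p_u\|_u}\le(1+\ell)^C$. By Eq. (9), the source is then replaced by the factor $e^{i\varepsilon\sigma_jQ_{\rm I}(\ell)}$. All powers of $\ell$ are absorbed by $e^{-Q_{\rm R}(\ell)}$. Summing over $\varepsilon$ and using Eq. (10), we obtain

$$
\frac d{dt}\langle F\rangle_t=2h(t)\sum_j\int_0^td\ell\;h(u)\,e^{-Q_{\rm R}(\ell)}\big\langle\cos\big(E_jS+Q_{\rm I}(\ell)\big)\nabla_jF\big\rangle_u+O\big(m^4\bar h(t)^4\log\tau\big).
$$

We make four replacements, each within the stated error.

1. Replace $\langle\cdot\rangle_u$ by $\langle\cdot\rangle_t$. By Lemma 4, the expectation of this diagonal operator changes at time $v$ at a rate $O(m^2\bar h(v)^2)$.
2. Replace $S$ by $s\ell$, using $1/\tau\le\bar h(t)^2$.
3. Replace $h(u)$ by $h(t)$. Since $\alpha>1/2$,
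$$
0\le h(t)[h(u)-h(t)]\le\int_y^{y+\ell/\tau}\alpha x^{2\alpha-1}dx\le C(1+\ell)^{2\alpha}\bar h(t)^4 .
$$
4. Extend the $\ell$ integral to infinity.

Finally, $2\int_0^\infty e^{-Q_{\rm R}(\ell)}\cos(E\ell+Q_{\rm I}(\ell))\,d\ell=W(E)$. ∎

### 4.3 Positive temperature

Let $P_r=e^{rL}$. Appendix B shows that, for $0\le k\le6$,

$$
[P_rF]_k\le Ce^{-cr}[F]_{k+1}.\tag{12}
$$

Since $W$ is smooth, we also have

$$
[LF]_k\le C[F]_{k+1},\qquad [(L_s-L)F]_k\le Cy[F]_{k+1}.\tag{13}
$$

The bond variables $\sigma_j\sigma_{j+1}$ are independent under $\mu_s$, so its marginal on an interval is the Gibbs measure of that interval. Taylor expansion in $y$, applied to each $F_I$, gives

$$
\mu_s(F)-\mu(F)=O(y[F]_1),\qquad \mu_s(F)-\mu(F)=\beta y\,{\rm Cov}_\mu(H_{\rm I},F)+O(y^2[F]_2).\tag{14}
$$

*Proof of Theorem 1.* Introduce the remaining kinetic time

$$
r(t)=\int_t^\tau h(u)^2du=b\,(y/\theta)^{1/b},\qquad\text{so that}\qquad y=\theta\,(r/b)^b .
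$$

Fix $t$ and put $F_u=P_{r(u)-r(t)}F$. Differentiating $\langle F_u\rangle_u$ with Proposition 6 yields

$$
\langle F\rangle_t=\langle F_0\rangle_0+\int_0^t\Big[h(u)^2\big\langle(L_{s(u)}-L)F_u\big\rangle_u+R_u(F_u)\Big]du.\tag{15}
$$

For fixed $a\ge0$, we use the estimate

$$
\int_0^t\bar h(u)^2\,(y(u)+\theta)^a\,e^{-c[r(u)-r(t)]}du\le C(y+\theta)^a.\tag{16}
$$

After the substitution $x=y(u)/\theta$, it reduces to the elementary bound $\int_{x_0}^\infty(1+x)^{2\alpha+a}e^{-cb(x^{2\alpha+1}-x_0^{2\alpha+1})}dx\le C(1+x_0)^a$.

By Eq. (12), $|\langle F_0\rangle_0-\mu(F)|\le Ce^{-c[r(0)-r(t)]}[F]_1$. This is at most $C(y+\theta)[F]_1$, because $r(0)-r(t)\ge c\tau$ when $y\le1/2$. Equations (12), (13), (15), and (16) thus give the preliminary bound

$$
|\langle F\rangle_t-\mu(F)|\le C[F]_5\big(y+\theta+\bar h(t)^2\log\tau\big).\tag{17}
$$

Now set $t=\tau$ in Eq. (15). The first term is $\mu(F)+O(e^{-c\tau}[F]_1)$. By Eq. (16), the term with $R_u$ contributes $O([F]_5\theta^{2\alpha}\log\tau)$.

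In the remaining term, let $s,y,r$ refer to the integration time $u$. Equations (14) and (17) allow us to replace $\langle\cdot\rangle_u$ by $\mu_s$. The total cost is at most

$$
C[F]_7\int_0^\infty e^{-cr}\,y\,\big(y+\theta+(y+\theta)^{2\alpha}\log\tau\big)dr\le C[F]_7\big(\theta^2+\theta^{1+2\alpha}\log\tau\big).
$$

Since $\mu_s$ is stationary for $L_s$, Eq. (14) gives

$$
\mu_s\big((L_s-L)P_rF\big)=-\mu_s(LP_rF)=\beta y\,{\rm Cov}_\mu(H_{\rm I},-LP_rF)+O(y^2e^{-cr}[F]_4).
$$

Extending the $r$ integral from $r(0)=b\tau$ to infinity costs an exponentially small amount. Within the claimed error, we arrive at

$$
\langle F\rangle_\tau-\mu(F)=\beta\theta\,b^{-b}\int_0^\infty r^b\,{\rm Cov}_\mu(H_{\rm I},-Le^{rL}F)\,dr .
$$

Diagonalizing $L$ and using $\int_0^\infty r^b\gamma e^{-\gamma r}dr=\Gamma(1+b)\gamma^{-b}$ gives Eq. (2). ∎

*Proof of Corollary 3.* Let $\mathcal N$ be the number of kinks. Then $H_{\rm I}=2\mathcal N+\text{const}$ and ${\rm Var}_\mu\,\mathcal N=(N-1)n_{\rm eq}(1-n_{\rm eq})$. Equation (2) becomes

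$$
\mathcal A=2\beta c_1\,n_{\rm eq}(1-n_{\rm eq})\int\gamma^{-1/3}\nu(d\gamma),
$$

where $\nu$ is the normalized spectral measure of $-L$ in the vector $\mathcal N-\mu(\mathcal N)$.

The mean of $\nu$ is $\frac12\sum_j\mu\big(W(E_j)(\nabla_j\mathcal N)^2\big)/{\rm Var}_\mu\,\mathcal N$. By detailed balance, an interior site contributes $4(1-n_{\rm eq})^2W(4)$ to the numerator, and an end site contributes $(1-n_{\rm eq})W(2)$. The mean is therefore $\bar\gamma$, and Jensen's inequality gives Eq. (3).

The two bounds in $g$ follow from Eq. (A2). Finally, $\mathcal A$ is continuous in $g$, and at $g=1$ it is bounded uniformly in $N$ by the spectral gap in Appendix B. This confines the minimizers to a fixed compact interval. ∎

### 4.4 Zero temperature

At $T=0$, $Q_{\rm R}$ grows only logarithmically, and the proof of Lemma 4 fails. We use energy balance instead. The baths receive only $O(N)$ energy during the whole anneal, so a typical spin emits almost nothing at a typical time. We show that this forces the state to be locally a ground state.

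By linearity we may take a pure initial state $\Psi=\psi\otimes|{\rm vac}\rangle$, and we work in the Heisenberg picture. Fix $\delta>0$ with $h_*=(2\delta)^\alpha\le1/2$. An overbar denotes the average over

$$
t_0\in\big[(1-\delta)\tau,\ (1-\delta)\tau+\sqrt\tau\,\big].
$$

We have $\dot Z_j=-2h\sigma_j^y$, and $h\le h_*$ after the time $(1-2\delta)\tau$. Hence, for large $\tau$ and all $w\in[0,\tau]$,

$$
\|Z_j(w)-Z_j(t_0)\|\le2\min(1,h_*|w-t_0|).\tag{18}
$$

Let $\mathcal E_j$ be the final energy of bath $j$. The initial energy and the total work are $O(N)$, and $H\ge H_{\rm B}/2-CN$. Thus $\sum_j\mathcal E_j\le CN$.

Call an interval $D$ *quiet* if $\sum_{j\in D}\mathcal E_j\le\tau^{1/4}$. At most $CM^2N\tau^{-1/4}$ intervals of length at most $M$ fail to be quiet.

#### 4.4.1 Limits on quiet intervals

We use incoming and outgoing fields, as in scattering theory [13] and input-output theory [14]. Fix $j\in D$ and omit this index. For $\hat k\in C_c^\infty(0,\infty)$, put

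$$
k(x)=\int\hat k(\omega)e^{i\omega x}d\omega,\qquad \mathsf a_t(v)=\int\frac{\hat k(\omega)}{\lambda(\omega)}e^{i\omega(t-v)}a(\omega,t)\,d\omega .
$$

The equation of motion of the bath reads

$$
\mathsf a_t(v)=\mathsf a_0(v)-i\int_0^tk(w-v)Z(w)\,dw,\qquad \mathsf a_0(v)\Psi=0.\tag{19}
$$

Since $\mathsf a_t(v)$ commutes with every spin operator $X(t)$,

$$
[\mathsf a_0(v),X(t)]=i\int_0^tk(w-v)[Z(w),X(t)]\,dw,\qquad
[\mathsf a_\tau(v),X(t)]=-i\int_t^\tau k(w-v)[Z(w),X(t)]\,dw.\tag{20}
$$

Let $Y$ be a product of $m$ spin operators of norm at most one, taken at arbitrary times. Equations (19) and (20) and the canonical commutation relations give

$$
\|\mathsf a_t(v)Y\Psi\|\le(2m+1)\|k\|_1,\qquad
\|\mathsf a_t(v)^\dagger Y\Psi\|\le(2m+1)\|k\|_1+\|\hat k/\lambda\|_2.\tag{21}
$$

Plancherel's theorem gives $\int\|\mathsf a_\tau(v)\Psi\|^2dv\le C_k\mathcal E_j$. On a quiet interval, therefore,

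$$
\overline{\|\mathsf a_\tau(t_0+v)\Psi\|^2}\le C_k\tau^{-1/4}.\tag{22}
$$

Take any sequence of chains and initial states with $\tau\to\infty$, and a quiet interval $D$ of fixed length in each chain. For spin operators $X_i$ on $D$, consider

$$
\overline{\langle\Psi,X_1(t_0+t_1)\cdots X_m(t_0+t_m)\Psi\rangle}.
$$

These functions are uniformly bounded and uniformly Lipschitz in the $t_i$. Indeed, the only unbounded terms in $\dot X_i(t)$ contain the fields $\mathsf a_t(t)+\mathsf a_t(t)^\dagger$ with $\hat k=\mathcal J$. Equation (21) remains valid for this choice, because $K$ is integrable.

By the Arzelà-Ascoli theorem, all these functions converge along a subsequence. The limits are invariant under a common time shift, since the averaging window grows. The GNS construction represents them as $\langle\Omega,X_1(t_1)\cdots X_m(t_m)\Omega\rangle$, where $\Omega$ is cyclic, the $X_i$ are bounded, and

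$$
X(t)=e^{i\mathcal Ht}Xe^{-i\mathcal Ht},\qquad \mathcal H\Omega=0,\qquad \dot Z_j=-2\delta^\alpha\sigma_j^y
$$

for a self-adjoint $\mathcal H$. Let $\Pi_-$ be the spectral projection of $\mathcal H$ on $(-\infty,0)$.

**Lemma 7.** *In every such limit, $\Pi_-X\Omega=0$ for all spin operators $X$ on $D$.*

*Proof.* Let $\mathcal S$ be the linear space of those $X$ with $\Pi_-X\Omega=0$. It contains the identity. By Eqs. (19) and (22), $\int k(w)Z(w)\Omega\,dw=0$. This says that $\hat k(-\mathcal H)Z\Omega=0$ for all $\hat k\in C_c^\infty(0,\infty)$, so $Z\in\mathcal S$.

Take $X\in\mathcal S$. We show that $\sigma_j^zX$ and $\sigma_j^yX$ belong to $\mathcal S$ for every $j\in D$. These Pauli matrices generate all spin operators on $D$, so this proves the lemma.

*Step 1.* Fix $E>0$ and $\hat k\in C_c^\infty(0,E)$. Define

$$
\Phi^\pm(v,t)=\int_{\pm(w-t)>0}k(w-v)\,[Z(w),X(t)]\,\Omega\,dw .
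$$

Let $\varphi$ be a Schwartz function and $Y$ a product as above. Apply Eq. (20) to $\Psi$, integrate against $\varphi(t)$, and take the inner product with $Y\Psi$. The term in which $\mathsf a$ acts directly on $\Psi$ vanishes in the limit, by Eqs. (19) and (22). In the other term, move $\mathsf a$ onto $Y\Psi$ and use Eq. (21). The limit satisfies

$$
\Big|\Big\langle Y\Omega,\int\varphi(t)\Phi^\pm(v,t)\,dt\Big\rangle\Big|\le C_{Y,k}\,\Big\|\int\varphi(t)X(t)\Omega\,dt\Big\| .
$$

Write $\varphi(t)=\int\hat\varphi(\omega)e^{i\omega t}d\omega$. If $\hat\varphi$ is supported in $(0,\infty)$, the right side is zero because $X\in\mathcal S$. Since $\Omega$ is cyclic, $\int\varphi(t)\Phi^\pm(v,t)\,dt=0$ for such $\varphi$ and all $v$.

Choose $\hat\chi\in C_c^\infty(0,E)$ equal to one on the support of $\hat k$, and put $\chi(x)=(2\pi)^{-1}\int\hat\chi(\omega)e^{-i\omega x}d\omega$. Then

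$$
\Phi^\pm(t,t)=\int\chi(t-v)\Phi^\pm(v,t)\,dv .
$$

If $\hat\varphi\in C_c^\infty(E,\infty)$, the function $t\mapsto\varphi(t)\chi(t-v)$ has only positive frequencies. Hence $\int\varphi(t)\Phi^\pm(t,t)\,dt=0$. Since $\Phi^\pm(t,t)=e^{i\mathcal Ht}\Phi^\pm(0,0)$, the vectors $\Phi^\pm(0,0)$ have no spectral component below $-E$.

*Step 2.* Let $\zeta$ lie in the spectral subspace $\mathcal H<-E$, and put $f(w)=\langle\zeta,[Z(w),X]\Omega\rangle$. By Step 1, the restriction of $f$ to either half-line has a Fourier transform that vanishes on an open interval.

The Fourier transform of a bounded function on a half-line is the distributional boundary value of a function analytic in a half-plane. If such a boundary value vanishes on an open interval, the function is zero [15]. Hence $f=0$. As $E>0$ was arbitrary,

$$
\Pi_-e^{i\mathcal Hw}Ze^{-i\mathcal Hw}X\Omega=\Pi_-Xe^{i\mathcal Hw}Z\Omega\qquad(w\in\mathbb R).
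$$

*Step 3.* Since $X\in\mathcal S$, the left side extends to a bounded analytic function for ${\rm Im}\,w<0$, and it tends to zero as $w\to-i\infty$. Since $Z\in\mathcal S$, the right side extends to a bounded analytic function for ${\rm Im}\,w>0$. Together they form a bounded entire function, which vanishes by Liouville's theorem.

Thus $\Pi_-Z(w)X\Omega=0$ for all $w$. The value and the derivative at $w=0$ give $\sigma_j^zX\in\mathcal S$ and $\sigma_j^yX\in\mathcal S$. ∎

#### 4.4.2 Flipping a domain

Let $E_D(\sigma)$ be the change of $H_{\rm I}$ when all spins in $D$ are flipped, and put $(x)_-=\max(-x,0)$. Define

$$
\Delta_M(\delta)=\limsup_{\tau\to\infty}\ \sup\ \overline{\langle(E_D)_-\rangle_{t_0}},
$$

where the supremum runs over chains, initial states, and quiet intervals with $|D|\le M$.

**Lemma 8.** *For each $M$, $\Delta_M(\delta)\to0$ as $\delta\to0$.*

*Proof.* Let $X=\prod_{j\in D}\sigma_j^x$ and $d=|D|$. We first show that, for fixed $\ell\ge0$ and $\tau\to\infty$,

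$$
\big|\langle\Psi,X(t_0+\ell)X(t_0)\Psi\rangle-e^{-dQ(\ell)}\langle e^{-i(1-\delta)E_D\ell}\rangle_{t_0}\big|\le C_{d,\ell}\,h_*\log(1/h_*)+o(1).\tag{23}
$$

With $h=0$, the evolved $X$ acts only on $D$, its two neighbors, and the baths. Switching $h$ off during $(t_0,t_0+\ell]$ therefore changes the correlation by at most $2(d+2)h_*\ell$.

The two paths then agree at some $\sigma$ just before $t_0$, and afterwards differ by the flip of $D$. The interval $(t_0,t_0+\ell]$ contributes the factor $\exp[-dQ_{\rm R}(\ell)-iE_D\int s\,dv]$. It also produces the source (6) with $q_j=-\sigma_j$ for $j\in D$, which is bounded by $C\ell(1+t_0-w)^{-2}$.

For each of the $2^d$ choices of $q$, replace $Z_j(w)$ by $Z_j(t_0)$ in the ordered exponentials described below Eq. (5). By Eq. (18), the error is at most

$$
C_{d,\ell}\int_0^\infty\frac{\min(1,h_*x)}{(1+x)^2}\,dx\le C_{d,\ell}\,h_*\log(1/h_*).
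$$

The source now reduces to the factor $\exp(-\sum_j\sigma_j\int_0^{t_0}p_j^\eta)$, which tends to $e^{-idQ_{\rm I}(\ell)}$ by Eq. (9). This proves Eq. (23).

At $T=0$ we have $e^{-dQ(\ell)}=(1+i\omega_c\ell)^{-4g^2d}$. This is the Fourier transform of a gamma distribution, whose support is $[0,\infty)$.

Suppose that $\Delta_M(\delta)\ge\epsilon>0$ along a sequence $\delta\to0$. For each such $\delta$, take a sequence realizing the limit superior. Pass to a subsequence on which $d$ is constant, the limit of Sec. 4.4.1 exists, and the averaged distribution of $E_D$ converges to a law $\pi_\delta$ on $[-4J_{\max},4J_{\max}]$. Then $\int(x)_-\,\pi_\delta(dx)\ge\epsilon$. By Lemma 7,

$$
\langle\Omega,X(\ell)X\Omega\rangle=\int e^{-ix\ell}\nu_\delta(dx)
$$

with a probability measure $\nu_\delta$ on $[0,\infty)$.

Now let $\delta\to0$ along a subsequence with $d$ constant and $\pi_\delta\to\pi$. By Eq. (23) and Lévy's continuity theorem, $\nu_\delta$ converges to the convolution of $\pi$ with the gamma distribution. That convolution is therefore supported in $[0,\infty)$. The gamma distribution has weight arbitrarily near zero, so $\pi$ is also supported in $[0,\infty)$. This contradicts $\int(x)_-\,\pi(dx)\ge\epsilon$. ∎

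#### 4.4.3 The end of the anneal

**Lemma 9.** *For large $\tau$, $\ \langle H_{\rm I}\rangle_\tau\le\langle H_{\rm I}\rangle_{t_0}+CN(\delta+\delta^\alpha)$.*

*Proof.* Completing the square gives $\langle H(t)\rangle_t=\langle H_{\rm S}(t)\rangle_t+\sum_jU_j(t)+\text{const}$, where

$$
U_j(t)=\int_0^\infty\omega\,\Big\|\Big(a_j(\omega,t)+\frac{\lambda(\omega)}{\omega}Z_j(t)\Big)\Psi\Big\|^2d\omega
=\int_0^\infty\frac{\mathcal J(\omega)}{\omega}\,\Big\|\int_{[0,t]}e^{i\omega w}\,dZ_j(w)\Psi\Big\|^2d\omega .
$$

The second form follows from the equation of motion and an integration by parts. Here $Z_j(w)=0$ for $w<0$, so $dZ_j$ has an atom at zero. We also put $Z_j(w)=Z_j(\tau)$ for $w>\tau$. Equation (18) then holds for all real $w$.

In $U_j(\tau)$, split the inner integral at $t_0$ and drop the nonnegative square of the later part. With $\mathcal K(x)=\int_0^\infty\omega^{-1}\mathcal J(\omega)e^{i\omega x}d\omega=g^2/(\omega_c^{-1}-ix)$, this gives

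$$
U_j(\tau)-U_j(t_0)\ge2\,{\rm Re}\int_{w\le t_0}\int_{w'>t_0}\mathcal K(w'-w)\,\big\langle dZ_j(w)\Psi,\,dZ_j(w')\Psi\big\rangle .
$$

Integrate by parts in both variables, using the primitive $Z_j(w)-Z_j(t_0)$. There are no boundary terms. By Eq. (18) and $|\mathcal K''(x)|\le2g^2/x^3$, the right side has modulus at most

$$
C\int_0^\infty\!\!\int_0^\infty\frac{\min(1,h_*x)\min(1,h_*x')}{(x+x')^3}\,dx\,dx'=C'h_* .
$$

Thus $U_j(\tau)\ge U_j(t_0)-C'h_*$. Both the work done after $t_0$ and $\|H_{\rm S}(t_0)-H_{\rm I}\|$ are $O(N(\delta+\delta^\alpha))$. Energy balance gives the claim. ∎

*Proof of Theorem 2.* To a kink on bond $j$, associate the maximal aligned domain $D$ that begins at site $j+1$. Flipping $D$ removes this kink and creates none, so $(E_D)_-\ge2J_j$. These domains are disjoint, and at most $N/M$ of them are longer than $M$. Every configuration therefore satisfies

$$
H_{\rm I}-\min H_{\rm I}\le\sum_{|D|\le M}(E_D)_-+\frac{2J_{\max}N}{M}.
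$$

The sum contains at most $MN$ intervals, and those that are not quiet contribute $O(M^2N\tau^{-1/4})$. Average over $t_0$ and use Lemma 9:

$$
\limsup_{\tau\to\infty}\ \sup\,e(\tau)\le M\Delta_M(\delta)+\frac{2J_{\max}}M+C(\delta+\delta^\alpha).
$$

Let $\delta\to0$ using Lemma 8, and then let $M\to\infty$. ∎

### 4.5 Test on two spins

For $N=2$, $J_1=1$, and $T>0$, Eq. (2) can be checked directly. Without its remainder, the kinetic equation for the kink probability is

$$
\dot n=-h^2\gamma_s(n-n_s),\qquad \gamma_s=2[W(2s)+W(-2s)],\qquad n_s=\frac1{1+e^{2\beta s}} .
$$

To first order in $y=\theta(r/b)^b$, its solution satisfies

$$
n(\tau)-n_{\rm eq}\simeq2\beta n_{\rm eq}(1-n_{\rm eq})\int_0^\infty\gamma_1e^{-\gamma_1r}y\,dr=2\beta c_\alpha n_{\rm eq}(1-n_{\rm eq})(\gamma_1\tau)^{-b}.
$$

This agrees with Eq. (2). Since $\gamma_1=\bar\gamma$ for $N=2$, the bound (3) is an equality in this case.

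## 5. Concluding remarks

At $T>0$, the baths leave a permanent error, equal to the classical thermal value whatever the coupling is. The approach to this value is governed by a kinetic Ising chain whose rates contain all orders in $g$. At $T=0$, the baths leave no permanent error. Neither proof uses a gap of the Hamiltonian, integrability, or a Markov assumption.

Several questions remain open. Theorem 2 gives no rate, so it neither determines the dissipative Kibble-Zurek exponent nor decides whether a zero-temperature bath can outperform the closed chain at finite $\tau$. The constant in Theorem 1 is not uniform as $g\to0$, $g\to\infty$, or $T\to0$, so the crossover from the coherent regime is not described. Schedules with $\alpha\le1/2$, also considered in Ref. [7], would require the next order of the kinetic equation.

## Appendix A: Bath functions

**Proof of Eq. (1).** The functions $\mathcal J(\omega)$ and $f(\omega)=\mathcal J(\omega)\coth(\beta\omega/2)$ are smooth on $[0,\infty)$, and decay exponentially together with their derivatives. Integrate $K_{\rm R}=\int f\cos\omega t\,d\omega$ and $K_{\rm I}=-\int\mathcal J\sin\omega t\,d\omega$ by parts twice. The boundary terms of order $1/t$ vanish because $\sin0=0$ and $\mathcal J(0)=0$. Hence $K=O(t^{-2})$. This corrects the $1/t$ decay of $K_{\rm R}$ quoted for $T>0$ in Ref. [4].

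For $T>0$ we have $f\ge cg^2$ on $[0,1]$. Therefore

$$
Q_{\rm R}(t)\ge cg^2\int_0^1\frac{1-\cos\omega t}{\omega^2}\,d\omega\ge g^2(c'|t|-C),
$$

with constants independent of $g$. In particular, $W$ is smooth.

**Detailed balance.** For $T>0$,

$$
Q(t)=4\int_0^\infty\frac{\mathcal J(\omega)}{\omega^2}\,\frac{\cosh(\beta\omega/2)-\cosh(\beta\omega/2-i\omega t)}{\sinh(\beta\omega/2)}\,d\omega .
$$

This function is analytic in the strip $-\beta\le{\rm Im}\,t\le0$. The real part of the numerator there is at least $1-\cos(\omega\,{\rm Re}\,t)$, so ${\rm Re}\,Q$ grows linearly in $|{\rm Re}\,t|$. Shifting the contour by $-i\beta/2$ gives

$$
W(E)=e^{-\beta E/2-Bg^2}\int_{-\infty}^\infty\cos(Et)\exp\Big[-4\int_0^\infty\frac{\mathcal J(\omega)(1-\cos\omega t)}{\omega^2\sinh(\beta\omega/2)}\,d\omega\Big]dt.\tag{A1}
$$

The integral is even in $E$, so $W(E)=e^{-\beta E}W(-E)$.

**Positivity.** The function $e^{-Q}$ is the Fourier transform of an infinitely divisible law with Lévy density

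$$
\varrho(\omega)=\frac{4\mathcal J(|\omega|)}{\omega^2\,|1-e^{-\beta\omega}|},
$$

and $W(-\omega)/2\pi$ is the continuous density of that law. Split off the compound Poisson component with Lévy density $\varrho_1=\min(\varrho,1)$. Keeping only its one-jump term bounds $W(-\omega)/2\pi$ below by $e^{-\int\varrho_1}$ times the convolution of $\varrho_1$ with a probability measure. This lower bound is continuous and strictly positive.

**Dependence on $g$.** For $E=2,4$, with $C$ independent of $g$,

$$
W(E)\le Cg^2\quad(g\le1),\qquad W(E)\le Ce^{-Bg^2}\quad(g\ge1).\tag{A2}
$$

The second bound follows from Eq. (A1). For the first, two integrations by parts give $E^2W(E)=\int e^{-iEt-Q}(Q''-Q'^2)\,dt$. Here $Q''=4K$ has $L^1$ norm $O(g^2)$, and $Q'=O(g^2)$. Moreover, $|e^{-Q}|\le1$ and $\int|e^{-Q}|\,dt=O(g^{-2})$. Both terms are therefore $O(g^2)$.

## Appendix B: Relaxation of the Glauber chain

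We prove Eq. (12) by the standard combination of a logarithmic Sobolev inequality with finite propagation speed [16].

We use Theorem 1.1 of Bauerschmidt and Dagallier [17]. Consider an Ising measure proportional to $e^{-\beta'(\sigma,\mathsf A\sigma)/2}$, where $\mathsf A$ is positive definite, has nonpositive off-diagonal entries, and has norm at most one. Let $\chi_0=\max_i\sum_j\langle\sigma_i\sigma_j\rangle$. Then the inverse logarithmic Sobolev constant of the single-flip Dirichlet form with unit rates is at most $\frac12+\beta'e^{2\beta'\chi_0}$.

For any of our open chains, one may take $\beta'=5\beta J_{\max}$, and $\chi_0\le e^{2\beta J_{\max}}$. The rates $W(E_j)$ lie between positive constants $W_{\min}$ and $W_{\max}$. Thus $L$ has a logarithmic Sobolev constant and a spectral gap bounded below uniformly, and relative entropy decays as $e^{-cr}$.

By linearity, let $F$ be supported on an interval $I$ of length $m$, with $\|F\|=1$. Let $I_l$ be the set of sites within distance $l$ of $I$, and let $P_r^{(l)}$ be the Glauber semigroup of the open chain $I_l$. Its Gibbs measure is the marginal of $\mu$, and any initial configuration has relative entropy at most $C|I_l|$. Pinsker's inequality gives

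$$
\|P_r^{(l)}F-\mu(F)\|\le C|I_l|^{1/2}e^{-cr}.
$$

Run the full and the restricted dynamics with the same Poisson clocks of rate $W_{\max}$ and the same acceptance variables. A disagreement can reach $I$ only through $l+1$ successive rings, starting at an end of $I_l$. For $l\ge l_0=\lceil e^2W_{\max}r\rceil$, it follows that

$$
\|P_rF-P_r^{(l)}F\|\le\frac{4(W_{\max}r)^{l+1}}{(l+1)!}\le4e^{-l}.
$$

Now decompose

$$
P_rF=\mu(F)+\big(P_r^{(l_0)}F-\mu(F)\big)+\sum_{l\ge l_0}\big(P_r^{(l+1)}F-P_r^{(l)}F\big).
$$

The two estimates yield

$$
[P_rF]_k\le C(m+2l_0)^{k+1/2}e^{-cr}+C\sum_{l\ge l_0}(m+2l+2)^ke^{-l}\le Cm^{k+1}e^{-c'r},
$$

which is Eq. (12).
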